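# Exposed boundary representations and the size of the noncommutative Choquet boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidson and Kennedy proved that every operator system is completely normed by its boundary representations. We strengthen this in two ways. For a separable operator system or unital operator algebra $M$, a generic element of $\mathcal K\otimes M$ attains its norm in exactly one irreducible representation. These *exposed* representations are noncommutative peak points. They form a subclass of the boundary representations, proper in general, and they already generate the C\*-envelope. For arbitrary $M$, the pure states of the envelope that give boundary representations remain dense after any meagre set is deleted. Examples show that both results are sharp.

## 1. Introduction

Throughout, $A$ is a unital C\*-algebra and $M\subset A$ is a closed subspace that contains $1$ and generates $A$. This covers operator systems and unital operator algebras. Put $S=\overline{M+M^*}$. Representations of $A$ are unital $*$-representations. An irreducible representation $\pi$ is a *boundary representation* if it is the only unital completely positive (u.c.p.) map on $A$ that agrees with $\pi$ on $M$.

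### Previous results

Arveson [1] asked whether boundary representations completely norm $M$. After work of Hamana [17] and Dritschel–McCullough [13], he proved this for separable $M$ [2], and Kleski [19] showed that the norms are attained. Davidson and Kennedy [10] removed separability. Thus, if $J$ is the intersection of the kernels of all boundary representations, then
$$A_e=A/J$$
is the C\*-envelope of $M$. Equivalently, the pure states whose GNS representations are boundary representations are dense in the pure state space of the envelope [7, Theorem 2.12]. The theorem was extended to non-unital operator spaces in [15], and it underlies the noncommutative Krein–Milman theorem of [11].

Two stronger facts are classical for function spaces. The peak points of a separable function space are dense in its Choquet boundary [22, §8], and every Choquet boundary is a Baire space [4]. The closest noncommutative results on peak points that I know are these.

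* Kriel [20] and Klep–Štrekelj [18] proved Straszewicz theorems for *matrix exposed points*. These are matrix states, and they need not come from boundary representations. There may be no finite-dimensional boundary representations at all [14].
* Clouâtre [5, Theorem A] used Mazur's theorem to find many peak *sets* of states. The states in such a set agree on $M$, but need not agree on $A$. Different pure extensions of one pure state of $M$ can even give a boundary and a non-boundary representation [9].
* Arveson [3] introduced peaking representations, and Clouâtre–Thompson [7, 8] the more general *local peak representations*. For the latter, some element of some $M_n(M)$ attains its norm on a vector in only one irreducible representation. They are known to exist in special classes. Example 7.3 below has none.

### New results

Let $\mathcal K$ be the compact operators on $\ell^2$, with matrix units $e_{ij}$. Let $X=\mathcal K\otimes M$ be the closure of $\bigcup_n M_n(M)$ in $\mathcal K\otimes A$. For a complete contraction $\varphi$ into $B(H)$, we write $\varphi(x)$ for $(\mathrm{id}\otimes\varphi)(x)$. It acts on the space $H^\infty$ of square-summable sequences $\xi=(\xi_i)$ in $H$. Operators between Hilbert spaces act on such sequences coordinatewise.

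**Definition.** A nonzero $x\in X$ *exposes* an irreducible representation $\pi:A\to B(H)$ at a unit vector $\xi\in H^\infty$ if $\|\pi(x)\xi\|=\|x\|$ and the following holds. Whenever $\varphi:M\to B(L)$ is a unital complete contraction and $\zeta\in L^\infty$ is a unit vector with $\|\varphi(x)\zeta\|=\|x\|$, there is an isometry $V:H\to L$ with
$$V\xi=\zeta,\qquad \varphi(m)V=V\pi(m),\qquad \varphi(m)^*V=V\pi(m)^*\qquad(m\in M).$$
We then call $\pi$ *exposed*.

So $x$ attains its norm on a vector under $\varphi$ exactly when $\pi|_M$ is a direct summand of $\varphi$. For function spaces, the exposed representations are exactly the peak points (Example 7.1).

Let $Q$ be the set of positive functionals on $\mathcal K\otimes A$ of norm at most one, with the weak\* topology. Write
$$\omega_{\pi,\xi}(b)=\langle\pi(b)\xi,\xi\rangle .$$
For a unit vector $\xi$, call this a *boundary state* if $\pi$ is a boundary representation, and an *exposed state* if some $x$ exposes $\pi$ at $\xi$. Let $P_e\subset Q$ be the set of pure states of $\mathcal K\otimes A_e$, and let $P(A_e)$ be the pure state space of $A_e$. For $0\ne x\in X$, put
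$$F(x)=\{\omega\in Q:\ \omega(x^*x)=\|x\|^2\}.$$
This is a nonempty closed face of $Q$ consisting of states.

**Theorem A.** *Let $M$ be separable.*

1. *Every element of some dense $G_\delta$ subset of $\mathcal K\otimes M$ exposes a representation.*
2. *Exposed representations are boundary representations, and the exposed states are dense in $P_e$.*
3. *There is a sequence of exposed representations $\pi_k$ with $\bigcap_k\ker\pi_k=J$. Hence $\bigoplus_k\pi_k$ is completely isometric on $M$, and the image of $M$ generates the C\*-envelope.*

**Theorem B.** *Let $M$ be arbitrary.*

1. *Let $A_0\subset A$ be a separable C\*-subalgebra. For every $x$ in some dense $G_\delta$ subset of $\mathcal K\otimes M$, all states in $F(x)$ agree on $\mathcal K\otimes A_0$ with a single boundary state.*
2. *If $U\subset Q$ is open and meets $P_e$, then $\{x\ne0:F(x)\subset U\}$ is open and contains an element of some $M_N(M)$.*
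3. *Let $\mathcal N\subset P(A_e)$ be meagre. The pure states outside $\mathcal N$ whose GNS representations are boundary representations are dense in $P(A_e)$. In particular, these representations completely norm $M$.*

The main theorem of [10] is the case $\mathcal N=\emptyset$ of B(3). Part B(2) implies that every closed set of states meeting all the faces $F(x)$, $x\in M_N(M)$, contains $P_e$. In this sense, stabilization turns the C\*-envelope into a Shilov boundary of the classical kind.

**Corollary C.** *Let $M$ be separable.*

1. *If $M$ is an operator system, every u.c.p. map $M\to M_n$ is a pointwise limit of finite sums $\sum_l\gamma_l^*\pi_l(\cdot)\gamma_l$ with each $\pi_l$ exposed and $\sum_l\gamma_l^*\gamma_l=1$.*
2. *If $A_e$ is type I, then $M$ is completely normed by the boundary representations $\pi$ that peak strictly: for some $x\in\mathcal K\otimes M$, we have $\|\sigma(x)\|<\|\pi(x)\|$ for every irreducible representation $\sigma$ of $A_e$ inequivalent to $\pi$.*
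3. *$M$ has a single completely isometric boundary representation if and only if $A_e$ is prime.*

To my knowledge these statements are new. Section 6 gives a version for non-unital operator spaces. Section 7 shows that neither separability nor the use of $\mathcal K$ can be dropped from Theorem A, and that B(3) cannot be improved to residuality in general.

The main idea is that a generic $x$ has many rows and columns that essentially consist of one small prescribed entry. The singular vector equations for these rows and columns force the coordinates of any norming vector to span a reducing subspace. The Gram matrix of those coordinates then determines the representation, and Mazur's smoothness argument [21] makes the Gram matrix unique. Encoding products by extra rows is in the spirit of the linearization trick [16].

## 2. Preliminaries

We use four standard facts.

**(F1)** Every $\omega\in Q$ equals $\omega_{\pi,\xi}$ for some representation $\pi$ of $A$. The pair can be chosen so that the vectors $\pi(a)\xi_i$ have dense span, and it is then unique up to unitary equivalence. A state is pure exactly when this $\pi$ is irreducible. The nonzero extreme points of $Q$ are the pure states.

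**(F2)** Every unital complete contraction on $M$ extends to a u.c.p. map on $A$ [1]. By Stinespring's theorem, a u.c.p. map on $A$ has the form $W^*\sigma(\cdot)W$, with $\sigma$ a representation and $W$ an isometry.

**(F3)** Suppose a family of representations of a C\*-algebra has zero common kernel. Then every state is a weak\* limit of convex combinations of their vector states, and every pure state is a weak\* limit of their vector states [12, 3.4.2]. In particular, the boundary states are dense in $P_e$. Also, the pure states that do not vanish on a given essential ideal form a dense open set of pure states.

**(F4)** The extreme points of a compact convex subset of a Hausdorff locally convex space form a Baire space (Choquet; see [4, §27] or [12, Appendix B14]).

Call $F\subset Q$ *hereditary* if $\omega_{\pi,\xi}\in F$ implies $\omega_{\sigma,V\xi}\in F$ whenever $\sigma$ is a representation and $V$ is an isometry with $V^*\sigma(m)V=\pi(m)$ for all $m\in M$. This identity then also holds on $S$. Each $F(x)$ is hereditary, since $\|\sigma(x)V\xi\|\ge\|\pi(x)\xi\|$.

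The next lemma is a form of the Davidson–Kennedy existence theorem; compare the use of the dilation order in [11]. We include a short proof of the form we need.

**Lemma 2.1.** *Every nonempty closed hereditary face $F$ of $Q$ with $0\notin F$ contains a boundary state.*

*Proof.* Well-order the tuples $w=(s_k,\dots,s_1;i)$, where $k\ge0$, $s_l\in S$ and $i\in\mathbb N$, so that shorter tuples come first. Put
$$a_w=s_k\cdots s_1,\qquad b_w=e_{ii}\otimes a_w^*a_w .$$
Recursively, let $F_w$ be the set of maximizers of $\omega\mapsto\omega(b_w)$ on $F\cap\bigcap_{u<w}F_u$. By compactness, these sets and their intersection are nonempty closed faces. An extreme point of the intersection is a pure state $\omega=\omega_{\pi,\xi}$, with $\pi$ irreducible.

Let $\Phi=V^*\sigma(\cdot)V$ be a u.c.p. extension of $\pi|_M$. Then $\nu=\omega_{\sigma,V\xi}$ belongs to $F$. We claim that
$$\sigma(a_w)V\xi_i=V\pi(a_w)\xi_i\quad\text{for every }w=(s_k,\dots,s_1;i).\tag{1}$$

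Suppose $w$ is the first failure. Then $k\ge1$. For $u<w$ we have $\nu(b_u)=\omega(b_u)$, so by induction $\nu\in F_u$ for all $u<w$. Therefore $\nu(b_w)\le\omega(b_w)$, that is,
$$\|\sigma(a_w)V\xi_i\|\le\|\pi(a_w)\xi_i\|.$$
On the other hand, (1) holds for $v=(s_{k-1},\dots,s_1;i)$, so
$$V^*\sigma(a_w)V\xi_i=V^*\sigma(s_k)V\pi(a_v)\xi_i=\pi(a_w)\xi_i .$$
Thus the right side of (1) is an orthogonal projection of the left side, and its norm is at least as large. The two sides are equal, a contradiction.

By linearity and continuity, $\sigma(a)V\xi_i=V\pi(a)\xi_i$ for all $a\in A$. Apply this to products $aa'$. Since the vectors $\pi(a')\xi_i$ have dense span, we get $\sigma(a)V=V\pi(a)$. Hence $\Phi=\pi$. ∎

**Lemma 2.2.** *If $x$ exposes $\pi$ at $\xi$, then $F(x)=\{\omega_{\pi,\xi}\}$ and $\pi$ is a boundary representation. Every representation $\sigma$ with $\|\sigma(x)\|=\|x\|$ satisfies $\ker\sigma\subset\ker\pi$.*

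*Proof.* Let $\omega_{\sigma,\zeta}\in F(x)$, and apply the definition to $\sigma|_M$. The resulting isometry intertwines $\pi$ and $\sigma$ on $M\cup M^*$, hence on $A$. So $\omega_{\sigma,\zeta}=\omega_{\pi,\xi}$. By Lemma 2.1 and (F1), $\pi$ is a boundary representation.

If $\|\sigma(x)\|=\|x\|$, some state of $\mathcal K\otimes\sigma(A)$ pulls back to an element of $F(x)$. Then $\omega_{\pi,\xi}$ vanishes on the ideal $\mathcal K\otimes\ker\sigma$, so $\pi$ vanishes on $\ker\sigma$. ∎

## 3. Generic elements

A *norming triple* for $0\neq x\in X$ is a triple $(\varphi,\xi,\eta)$, where $\varphi:M\to B(H,H')$ is a complete contraction and $\xi\in H^\infty$, $\eta\in H'^\infty$ are unit vectors with $\langle\varphi(x)\xi,\eta\rangle=\|x\|$. Equality in the Cauchy–Schwarz inequality gives
$$\varphi(x)\xi=\|x\|\eta,\qquad \varphi(x)^*\eta=\|x\|\xi.\tag{2}$$

The following lemma does not use the unit of $M$.

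**Lemma 3.1.** *Let $D\subset M$ be countable. There is a dense $G_\delta$ set $G_D\subset X\setminus\{0\}$ such that the following hold for all $x\in G_D$ and $m\in D$.*

(a) *For every $i$ and $\varepsilon>0$ there are $j$ and $c>0$ such that $\|\varphi(m)\xi_i-c\eta_j\|<\varepsilon$ for all norming triples of $x$.*

(b) *For every $i$ and $\varepsilon>0$ there are $j$ and $c>0$ such that $\|\varphi(m)^*\eta_i-c\xi_j\|<\varepsilon$ for all norming triples of $x$.*

(c) *For all $j,k$, the number $\langle\varphi(m)\xi_j,\eta_k\rangle$ is the same for all norming triples of $x$.*

*Proof.* For $m\in D$ and $i,k\in\mathbb N$, let $R(m,i,k)$ be the set of $x\in X$ such that
$$\|e_{jj}x-t\,e_{ji}\otimes m\|<t/k\quad\text{for some }j\in\mathbb N,\ t>0 .$$
This is a union of open sets. It is dense, since it contains $y+t\,e_{ji}\otimes m$ whenever $y\in M_n(M)$, $j>n$ and $t>0$. For nonzero $x$ in this set, the $j$th coordinate of the first equation in (2) gives
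$$\big\|\,\|x\|\eta_j-t\varphi(m)\xi_i\big\|<t/k .$$
This is (a) with $\varepsilon=1/k$ and $c=\|x\|/t$.

Similarly, let $C(m,i,k)$ be the set of $x$ such that $\|xe_{jj}-t\,e_{ij}\otimes m\|<t/k$ for some $j$ and $t>0$. It is open and dense. Taking adjoints and using the second equation in (2) gives (b).

For (c) we use Mazur's argument. For $y\in X$, put
$$d_y(x)=\inf_{t>0}\frac{\|x+ty\|+\|x-ty\|-2\|x\|}{t}.$$
This function is nonnegative and upper semicontinuous, so its zero set is a $G_\delta$. The zero set is dense, because each convex function $t\mapsto\|x+ty\|$ is differentiable off a countable set.

A norming triple for $x$ gives a real-linear contraction $f(z)=\operatorname{Re}\langle\varphi(z)\xi,\eta\rangle$ with $f(x)=\|x\|$. If $f'$ comes from another triple, then
$$t\big(f(y)-f'(y)\big)=f(x+ty)+f'(x-ty)-2\|x\|\le\|x+ty\|+\|x-ty\|-2\|x\|.$$
By symmetry, $d_y(x)=0$ implies $f(y)=f'(y)$. Taking $y=e_{kj}\otimes m$ and $y=\sqrt{-1}\,e_{kj}\otimes m$ gives (c).

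Let $G_D$ be the intersection of $X\setminus\{0\}$ with these countably many sets. It is dense by Baire's theorem. ∎

**Proposition 3.2.** *Suppose $1\in D$ and $x\in G_D$. Then all states in $F(x)$ agree on $\mathcal K\otimes C^*(D)$. If $\omega_{\pi,\xi}\in F(x)$, the closed span of the coordinates $\xi_i$ is invariant under $\pi(C^*(D))$.*

*Proof.* Consider all pairs $(\pi,\xi)$ with $\omega_{\pi,\xi}\in F(x)$. Each gives a norming triple $(\pi|_M,\xi,\eta)$ with $\eta=\pi(x)\xi/\|x\|$. Call $a\in A$ *admissible* if, for every $i$ and $\varepsilon>0$, there are $j$ and $c>0$ such that
$$\|\pi(a)\xi_i-c\xi_j\|<\varepsilon\quad\text{for all these pairs.}\tag{3}$$

Each $m\in D$ is admissible. Indeed, (a) gives $j,c$ with $\|\pi(m)\xi_i-c\eta_j\|<\varepsilon/2$. Then (b), applied to the element $1$, gives $j',c'$ with $\|\eta_j-c'\xi_{j'}\|<\varepsilon/(2c)$.

The adjoint $m^*$ is also admissible. Apply (a) to $1$ and then (b) to $m$, and use
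$$\|\pi(m)^*\xi_i-cc'\xi_{j'}\|\le\|m\|\,\|\xi_i-c\eta_j\|+c\,\|\pi(m)^*\eta_j-c'\xi_{j'}\|.$$
A product of admissible elements $a,a'$ is admissible, because
$$\|\pi(aa')\xi_i-cc'\xi_{j'}\|\le\|a\|\,\|\pi(a')\xi_i-c\xi_j\|+c\,\|\pi(a)\xi_j-c'\xi_{j'}\|.$$
In both estimates, $j$ and $c$ are chosen first. So every word in $D\cup D^*$ is admissible, which proves the invariance statement.

Fix such a word $a$, indices $i,l$, and $\varepsilon>0$. Choose $j,c$ as in (3). By (a) for the element $1$, choose $k,c'$ with $\|\xi_l-c'\eta_k\|<\varepsilon$ for all pairs. Since $\omega_{\pi,\xi}(e_{li}\otimes a)=\langle\pi(a)\xi_i,\xi_l\rangle$, we have
$$\big|\omega_{\pi,\xi}(e_{li}\otimes a)-cc'\langle\xi_j,\eta_k\rangle\big|\le\varepsilon(1+\|a\|+\varepsilon).$$
By (c) for the element $1$, the number $cc'\langle\xi_j,\eta_k\rangle$ does not depend on the pair. As $\varepsilon$ is arbitrary, all states in $F(x)$ agree at $e_{li}\otimes a$. These elements have dense span in $\mathcal K\otimes C^*(D)$. ∎

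**Proof of Theorem B(1).** Choose a countable $D\subset M$ with $1\in D$ and $A_0\subset C^*(D)$. Apply Proposition 3.2 and Lemma 2.1. ∎

**Proof of Theorem A(1).** Let $D\ni1$ be countable and dense in $M$, and let $x\in G_D$. By Proposition 3.2 and Lemma 2.1, $F(x)=\{\omega_{\pi,\xi}\}$ for a boundary representation $\pi$ on a space $H$. The closed span of the $\xi_i$ is nonzero and invariant, so it equals $H$.

Let $\varphi$ be a unital complete contraction and $\zeta$ a unit vector with $\|\varphi(x)\zeta\|=\|x\|$. Write $\varphi=W^*\sigma(\cdot)W$ as in (F2). Then $\omega_{\sigma,W\zeta}\in F(x)$, so this state equals $\omega_{\pi,\xi}$. By (F1), there is an isometry $T$ with $T\xi=W\zeta$ and $\sigma(a)T=T\pi(a)$ for all $a\in A$.

Since the $\xi_i$ have dense span, the range of $T$ lies in the range of $W$. Hence $V=W^*T$ is an isometry with $WV=T$ and $V\xi=\zeta$. For every $a\in A$,
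$$W^*\sigma(a)W\,V=W^*T\pi(a)=V\pi(a).$$
Taking $a=m$ and $a=m^*$ shows that $x$ exposes $\pi$ at $\xi$. ∎

## 4. Localization

Put $p_n=\sum_{i\le n}e_{ii}\otimes1$ and $Q_n=\{\omega\in Q:\omega(p_n)=1\}$. The set $Q_n$ is a closed face of $Q$. Its elements satisfy $\omega(b)=\omega(p_nbp_n)$, and we identify it with the state space of $M_n(A)$.

The next lemma adapts the classical envelope characterization of the Choquet boundary [22, §3]. See [11] for noncommutative envelopes.

**Lemma 4.1.** *Let $\pi:A\to B(H)$ be a boundary representation, $\xi\in H^n$ a unit vector, and $b\in M_n(A)$ self-adjoint. Let $\alpha>\omega_{\pi,\xi}(b)$ and $r>0$. Then there are $N\ge n$, a self-adjoint $h\in M_N(S)$, and $\zeta\in H^N$ with*
$$h\ge b+r(p_N-p_n),\qquad\|\zeta\|\ge1,\qquad\langle\pi(h)\zeta,\zeta\rangle<\alpha .$$

*Proof. Step 1.* We claim that there is a finite tuple $\theta=\xi\oplus\xi'\in H^N$ with the following property: every positive functional $\psi$ on $M_N(A)$ that agrees with $\omega_{\pi,\theta}$ on $M_N(S)$ satisfies $\psi(b)<\alpha$.

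Suppose not. For each finite-dimensional subspace $E\subset H$ containing $\xi_1,\dots,\xi_n$, let $\xi'$ list a basis of $E$. Choose a positive functional $\psi=\omega_{\sigma,\tau}$ that agrees with $\omega_{\pi,\theta}$ on $M_N(S)$ and has $\psi(b)\ge\alpha$.

Since $1\in S$, the tuples $\theta$ and $\tau$ have the same Gram matrix. So there is a partial isometry $V$ with initial space $E$ and $V\theta=\tau$. Let $P_E$ be the projection onto $E$. The completely positive contraction $\Phi_E=V^*\sigma(\cdot)V:A\to B(H)$ satisfies
$$\Phi_E(s)=P_E\pi(s)P_E\quad(s\in S),\qquad\langle\Phi_E(b)\xi,\xi\rangle\ge\alpha .$$
Let $\Phi$ be a point-weak\* cluster point of the net $(\Phi_E)$, directed by inclusion. Then $\Phi$ is a u.c.p. extension of $\pi|_S$ with $\langle\Phi(b)\xi,\xi\rangle\ge\alpha$. Thus $\Phi\ne\pi$, a contradiction.

*Step 2.* For self-adjoint $c\in M_N(A)$, define
$$q(c)=\inf\{\omega_{\pi,\theta}(h_0):\ h_0=h_0^*\in M_N(S),\ h_0\ge c\}.$$
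This is a finite sublinear functional. By the Hahn–Banach theorem, there is a real-linear $\psi\le q$ with $\psi(b)=q(b)$. It is positive, because $q(c)\le0$ for $c\le0$. It agrees with $\omega_{\pi,\theta}$ on self-adjoint $h_0\in M_N(S)$, because $\psi(\pm h_0)\le\pm\omega_{\pi,\theta}(h_0)$.

Step 1, applied to the complexification of $\psi$, gives $q(b)<\alpha$. So there is a self-adjoint $h_0\in M_N(S)$ with $h_0\ge b$ and $\omega_{\pi,\theta}(h_0)<\alpha$.

*Step 3.* For $R>0$, let $g=p_n+R(p_N-p_n)$, and put
$$h=gh_0g+r(p_N-p_n),\qquad\zeta=\xi\oplus R^{-1}\xi' .$$
Then $h\in M_N(S)$ and $\|\zeta\|\ge1$. Since $gbg=b$, we have $h\ge b+r(p_N-p_n)$. Finally,
$$\langle\pi(h)\zeta,\zeta\rangle=\omega_{\pi,\theta}(h_0)+rR^{-2}\|\xi'\|^2,$$
which is less than $\alpha$ for large $R$. ∎

**Proposition 4.2.** *Let $U\subset Q$ be open and meet $P_e$. There are $N$, a self-adjoint $h\in M_N(S)$, and a real number $\alpha$ such that*
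$$\mu:=\min_{\omega\in Q_N}\omega(h)<\alpha\qquad\text{and}\qquad\{\omega\in Q_N:\omega(h)\le\alpha\}\subset U .$$

*Proof.* By (F3), $U$ contains a boundary state $\omega_0=\omega_{\pi,\xi}$. After truncating and normalizing $\xi$, we may assume that $\xi\in H^n$.

The state $\omega_0$ is extreme in $Q_n$. By Milman's converse to the Krein–Milman theorem, it is not in the closed convex hull of the compact set $Q_n\setminus U$. Hahn–Banach separation gives a self-adjoint $b\in M_n(A)$ and a number $\alpha$ with
$$\omega_0(b)<\alpha<\omega(b)\qquad(\omega\in Q_n\setminus U).$$
(If $Q_n\subset U$, take $b=0$ and $\alpha=1$.) Adding a multiple of $p_n$ to $b$, and the same constant to $\alpha$, we may assume $b\ge0$.

The compact sets $\{\omega\in Q\setminus U:\ \omega(b)+r(1-\omega(p_n))\le\alpha\}$ decrease as $r\to\infty$, and their intersection is empty. So for some $r>0$,
$$\omega\in Q,\quad\omega(b)+r(1-\omega(p_n))\le\alpha\quad\Longrightarrow\quad\omega\in U.\tag{4}$$

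Take $N,h,\zeta$ from Lemma 4.1. Since $h\ge0$ and $\|\zeta\|\ge1$, the vector state of $\zeta/\|\zeta\|$ shows that $\mu<\alpha$. For $\omega\in Q_N$ we have $\omega(b)+r(1-\omega(p_n))\le\omega(h)$, so (4) gives the required inclusion. ∎

**Proof of Theorem B(2).** Openness is trivial if $U=Q$. Otherwise, $F(x)\subset U$ means that
$$\max_{\omega\in Q\setminus U}\omega(x^*x)<\|x\|^2,$$
which is an open condition on $x$.

Take $N,h,\alpha,\mu$ from Proposition 4.2. The real parts of elements of $M_N(M)$ are dense in the self-adjoint part of $M_N(S)$. Choose $y\in M_N(M)$ with $\|\operatorname{Re}y-h\|<(\alpha-\mu)/4$, and put $x=p_N-ty\in M_N(M)$. For small $t>0$ we have $x\ne0$ and
$$x^*x=p_N-2t(h+z),\qquad z=\operatorname{Re}y-h-\tfrac t2y^*y,\qquad\|z\|<\tfrac{\alpha-\mu}2 .$$

Let $\omega\in F(x)$. Since $x^*x\le\|x\|^2p_N$, we have $\omega\in Q_N$. Moreover, $\omega$ minimizes the value of $h+z$ over $Q_N$. Hence $\omega(h)\le\mu+2\|z\|<\alpha$, so $\omega\in U$. ∎

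**Proof of Theorem A(2) and A(3).** Exposed representations are boundary representations by Lemma 2.2. In particular, exposed states lie in $P_e$.

Let $U\subset Q$ be open and meet $P_e$. By A(1) and B(2), some $x$ exposes a representation and satisfies $F(x)\subset U$. The corresponding exposed state lies in $U$. This proves density.

As $P_e$ is second countable, some sequence of exposed states $\omega_{\pi_k,\xi^{(k)}}$ is dense in it. If $a\in\bigcap_k\ker\pi_k$, then every pure state of $\mathcal K\otimes A_e$ vanishes at $e_{11}\otimes a^*a$, so $a\in J$. The reverse inclusion holds because each $\pi_k$ is a boundary representation. ∎

## 5. The category theorem and consequences

**Proof of Theorem B(3).** We first prove the corresponding statement for $P_e$.

*Claim.* Let $U_0,U_1,\dots$ be open subsets of $Q$. Suppose that $U_0$ meets $P_e$, and that $U_k\cap P_e$ is dense in $P_e$ for $k\ge1$. Then $\bigcap_{k\ge0}U_k$ contains a boundary state.

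Let $\operatorname{res}:Q\to(\mathcal K\otimes S)^*$ be the restriction map. Its image $Q'$ is weak\* compact and convex. Let $Z$ be the set of nonzero extreme points of $Q'$. It is an open subset of a Baire space by (F4), so it is a Baire space. For $f\in Z$, the fibre $\operatorname{res}^{-1}(f)$ is a nonempty closed hereditary face of $Q$ that omits $0$. By Lemma 2.1, it contains a boundary state.

For open $U\subset Q$, put
$$U^\#=\{f\in Z:\operatorname{res}^{-1}(f)\subset U\}=Z\setminus\operatorname{res}(Q\setminus U).$$
This set is open in $Z$, since $Q\setminus U$ is compact.

If $U$ meets $P_e$, then $U^\#\neq\emptyset$. Indeed, in the notation of Proposition 4.2, the set
$$\{f\in Q':f(p_N)=1,\ f(h)=\mu\}$$
is a nonempty closed face of $Q'$ whose preimage lies in $U$. Any extreme point of it belongs to $U^\#$.

If $U\cap P_e$ is dense in $P_e$, then $U^\#$ is dense in $Z$. To see this, let $O\subset Q'$ be open and meet $Z$. The open set $\operatorname{res}^{-1}(O)$ contains a boundary state, so it meets $P_e$. Hence $U\cap\operatorname{res}^{-1}(O)$ meets $P_e$, and
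$$\emptyset\ne\big(U\cap\operatorname{res}^{-1}(O)\big)^\#\subset U^\#\cap O .$$

Since $Z$ is Baire, there is $f\in\bigcap_{k\ge0}U_k^\#$. A boundary state in its fibre lies in every $U_k$. This proves the claim.

We now pass to $P(A_e)$. On the open set $\{\omega\in P_e:\omega(p_1)>0\}$, define
$$\rho(\omega)(a)=\omega(e_{11}\otimes a)/\omega(p_1).$$
This continuous map sends $\omega_{\pi,\xi}$ to the vector state of $\pi$ at $\xi_1/\|\xi_1\|$. So it maps onto $P(A_e)$, and it sends boundary states to states whose GNS representations are boundary representations.

For a tuple $\mathbf a=(a_1,\dots,a_n)$ in $A_e$ with $a_1=1$, and for $f\in P(A_e)$, put
$$f^{\mathbf a}([c_{ij}])=\frac{\sum_{i,j\le n}f(a_i^*c_{ij}a_j)}{\sum_{i\le n}f(a_i^*a_i)} .$$
If $(\pi_f,v_f)$ is the GNS pair of $f$, this is the normalized vector state of $(\pi_f(a_i)v_f)_i$. Thus $f^{\mathbf a}\in P_e$, the map $f\mapsto f^{\mathbf a}$ is continuous, and $\rho(f^{\mathbf a})=f$. As $f$ and $\mathbf a$ vary, these states are dense in $P_e$, because every nonzero vector of an irreducible representation is cyclic.

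It follows that $\rho^{-1}(W)$ is open and dense in $P_e$ whenever $W$ is open and dense in $P(A_e)$. Indeed, a nonempty open subset of $P_e$ contains some $f^{\mathbf a}$. It then contains $g^{\mathbf a}$ for all $g$ near $f$, and some such $g$ lies in $W$.

Let $W_0\subset P(A_e)$ be nonempty and open. Choose dense open sets $W_k$, $k\ge1$, whose intersection misses $\mathcal N$. The claim gives a boundary state $\omega\in\bigcap_{k\ge0}\rho^{-1}(W_k)$. Then $\rho(\omega)\in W_0\setminus\mathcal N$, which proves density.

The GNS representations of a dense set of pure states have zero common kernel in $A_e$. They therefore completely norm $M$. ∎

**Proof of Corollary C.**

(1) Extend the given map to a u.c.p. map $\varphi:A_e\to M_n$. It determines the positive functional
$$[a_{ij}]\mapsto\sum_{i,j}\langle\varphi(a_{ij})e_j,e_i\rangle$$
on $M_n(A_e)$. By A(3) and (F3), this is a weak\* limit of finite sums of functionals $\omega_{\pi,\theta}$, with $\pi$ exposed and $\theta\in H_\pi^n$. Each $\omega_{\pi,\theta}$ corresponds in the same way to the map $\gamma^*\pi(\cdot)\gamma$, where $\gamma e_i=\theta_i$. So $\varphi$ is a pointwise limit of maps $\psi=\sum_l\gamma_l^*\pi_l(\cdot)\gamma_l$. Since $\psi(1)\to1$, we may replace each $\gamma_l$ by $\gamma_l\psi(1)^{-1/2}$.

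(2) Let $I$ be the largest liminal ideal of $A_e$. It is essential, since every nonzero ideal of a type I algebra contains a nonzero liminal ideal. By A(2) and (F3), the exposed states that do not vanish on $\mathcal K\otimes I$ are dense in $P_e$. Their representations therefore completely norm $M$.

Let $x$ expose such a representation $\pi$, and let $\sigma$ be an irreducible representation of $A_e$ with $\|\sigma(x)\|=\|x\|$. By Lemma 2.2, $\ker\sigma\subset\ker\pi$. So $\sigma(I)\neq0$, and the irreducible representation $\pi|_I$ factors through $\sigma(I)=\mathcal K(H_\sigma)$. Hence $\pi|_I$ and $\sigma|_I$ are equivalent, and so are $\pi$ and $\sigma$.

(3) A completely isometric boundary representation is faithful on $A_e$, by the universal property of the envelope. Then $A_e$ is primitive, hence prime.

Conversely, suppose that $A_e$ is prime. Its primitive ideal space is second countable, so there are nonzero ideals $I_1,I_2,\dots$ such that every nonzero ideal contains one of them. Each $I_k$ is essential. By (F3) and B(3), some boundary representation vanishes on none of the $I_k$. It is faithful on $A_e$. ∎

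## 6. Non-unital operator spaces

Fuller, Hartz and Lupini [15] proved that every operator space is completely normed by boundary representations in a rectangular sense. In the separable case, Lemma 3.1 gives exposed maps in that setting too.

Let $E$ be a complete operator space, and let $\theta:E\to B(H,H')$ and $\varphi:E\to B(L,L')$ be complete contractions. Call $\theta$ a *direct summand* of $\varphi$ if there are isometries $V:H\to L$ and $V':H'\to L'$ with
$$\varphi(m)V=V'\theta(m),\qquad\varphi(m)^*V'=V\theta(m)^*\qquad(m\in E).\tag{5}$$
Call $\theta$ *maximal* if (5) holds whenever $\theta=V'^*\varphi(\cdot)V$ for a complete contraction $\varphi$ and isometries $V,V'$. Call $\theta$ *irreducible* if the only pairs of projections with $\theta(\cdot)P=P'\theta(\cdot)$ are $(0,0)$ and $(1,1)$.

**Theorem D.** *Let $E\neq0$ be a separable operator space. For every $x$ in some dense $G_\delta$ subset of $\mathcal K\otimes E$, there is a maximal irreducible complete contraction $\theta_x$ with the following property. A complete contraction $\varphi$ satisfies $\|\varphi(x)\zeta\|=\|x\|$ for some unit vector $\zeta$ if and only if $\theta_x$ is a direct summand of $\varphi$. The maps $\theta_x$ completely norm $E$.*

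*Proof.* Apply Lemma 3.1 with $D$ dense in $E$, and let $x\in G_D$. A norming triple exists: embed $E$ in a unital C\*-algebra and take a state that norms $x^*x$.

By (c), the functional $y\mapsto\langle\varphi(y)\xi,\eta\rangle$ on $\mathcal K\otimes E$ is the same for all norming triples. By (2), its values at $xe_{lj}$ and $e_{lj}x$ are
$$\|x\|\langle\xi_j,\xi_l\rangle\qquad\text{and}\qquad\|x\|\langle\eta_j,\eta_l\rangle .$$
So both Gram matrices are independent of the triple. By (a) and (b), each $\varphi(m)$ maps $\overline{\operatorname{span}}\{\xi_i\}$ into $\overline{\operatorname{span}}\{\eta_i\}$, and $\varphi(m)^*$ maps the second space into the first.

Restrict one triple to these two spans, and call the result $(\theta_x,\xi,\eta)$. For any norming triple $(\varphi,\zeta,\zeta')$, the assignments $V\xi_i=\zeta_i$ and $V'\eta_i=\zeta_i'$ define isometries. By (c), $V'^*\varphi(\cdot)V=\theta_x$. The invariance of the spans then gives (5). Conversely, (5) gives $\|\varphi(x)V\xi\|=\|x\|$.

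If $\theta_x=V'^*\varphi(\cdot)V$ for isometries $V,V'$, then $(\varphi,V\xi,V'\eta)$ is a norming triple. So (5) holds, and $\theta_x$ is maximal.

Suppose that $\theta_x(\cdot)P=P'\theta_x(\cdot)$ for projections $P,P'$. The vectors $P\xi$ and $P'\eta$ satisfy (2), so they have the same norm $t$. If $t=0$, then $P=0$ and $P'=0$. Otherwise $(\theta_x,P\xi/t,P'\eta/t)$ is a norming triple. Comparing Gram matrices gives $P=t^21$ and $P'=t^21$, so both projections are the identity.

Finally, for $y\in M_n(E)$ we have $\|\theta_x(y)\|\ge\|y\|-2\|x-y\|$. Since $G_D$ is dense, the maps $\theta_x$ completely norm $E$. ∎

## 7. Sharpness

**Example 7.1 (exposed is stronger than boundary).** Let $A=C(Y)$. Evaluation at $y$ is exposed if and only if $y$ is a peak point, meaning that some $f\in M$ has $f(y)=1$ and $|f|<1$ elsewhere.

Indeed, suppose that $x$ exposes $y$ at $\xi$. Then $f=\langle x(\cdot)\xi,x(y)\xi\rangle/\|x\|^2$ belongs to $M$ and peaks at $y$. Conversely, suppose that $f$ peaks at $y$. For any representation $\sigma$, a unit vector $v$ with $\|\sigma(f)v\|=1$ has spectral measure $\delta_y$, so $\sigma(a)v=a(y)v$ for all $a\in A$. By (F2), $e_{11}\otimes f$ exposes $y$.

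Now let $Y$ be the convex hull of two distinct closed unit discs in the plane, and let $M$ be the affine functions on $Y$. The four points where a boundary segment meets an arc are extreme but not exposed. They give boundary representations that are not exposed.

**Example 7.2 (separability is needed in Theorem A).** Let $M=A=C(\{0,1\}^{\omega_1})$. No point of this space is a $G_\delta$, so there are no peak points and no exposed representations.

**Example 7.3 (finite matrices do not suffice).** Let $A$ be the universal unital C\*-algebra generated by a projection $p$ and isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. Consider the operator system
$$M=\operatorname{span}\{1,p,s_1,s_2,s_1^*,s_2^*\}.$$
If a u.c.p. map agrees with a representation on $M$, the relations and the Schwarz inequality put $p,s_1,s_2$ in its multiplicative domain. So every irreducible representation is a boundary representation, and $A=A_e$.

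We claim that every $x\in M_n(M)$ attains its norm on a vector in two inequivalent irreducible representations. Thus $M$ has no local peak representations, and no peaking representations in Arveson's sense.

Choose a representation $\pi$ on $H$ and a unit vector $\xi\in H^n$ with $\|\pi(x)\xi\|=\|x\|$. The space $E=\operatorname{span}\{\xi_i,\pi(p)\xi_i:i\le n\}$ is finite-dimensional and reduces $\pi(p)$. Define representations $\pi_0,\pi_1$ by
$$\pi_k(s_j)=\pi(s_j),\qquad\pi_k(p)=\pi(p)P_E+k(1-P_E).$$
Then $\pi_k(x)\xi=\pi(x)\xi$, so $\|\pi_k(x)\|=\|x\|$. A pure state of $M_n(\pi_k(A))$ that norms $\pi_k(x^*x)$ gives an irreducible representation $\sigma_k$ of $A$. It factors through $\pi_k(A)$, and $x$ attains its norm on a vector in it.

Since $\pi_0(p)$ has finite rank, $\sigma_0(pAp)$ is finite-dimensional. This algebra acts irreducibly on the range of $\sigma_0(p)$, so $\sigma_0(p)$ has finite rank. Likewise $\sigma_1(1-p)$ has finite rank. If $\sigma_0$ and $\sigma_1$ were equivalent, they would be finite-dimensional. The relations for $s_1,s_2$ make this impossible.

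**Example 7.4 (B(3) cannot be improved to residuality).** For separable $M$, the pure states that give boundary representations form a Borel set [6], so B(3) shows that this set is residual in $P(A_e)$. This fails in general.

Let $Y$ be the product of $\omega_1$ copies of the unit ball of real $\ell^2$, each with the weak topology. Let $M$ be the continuous affine functions on $Y$. The Choquet boundary is the product of the unit spheres. It is dense in $Y$, so $A_e=C(Y)$.

A product of separable spaces satisfies the countable chain condition. Hence every dense open subset of $Y$ contains a dense countable union of basic open sets. Every residual set therefore contains a nonempty set that depends on only countably many coordinates. The product of the spheres contains no such set.
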